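\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hs}{\mathbb{S}^n_+}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\lmin}{\lambda_{\min}(M,\partial M)}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Green spinors and the chiral bag invariant]{Green spinors and a short proof of the strict inequality for the chiral bag invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raulot proved that the chiral bag invariant of a compact spin manifold with boundary is strictly smaller than that of the hemisphere when the chiral mass operator does not vanish. We give a short proof of this theorem in its full generality. We smooth the pole of the Green function and insert the resulting spinor in the $L^2$ eigenvalue estimate for an explicit conformal metric. Neither a shrinking gluing region nor any symmetry property of the Green function is needed. We also derive the accompanying positive mass theorem from the maximum principle.
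\end{abstract}

\maketitle

\section{Introduction}

Since the work of Aubin \cite{Aub} and Schoen \cite{Sch}, the Yamabe problem has been approached through a strict inequality between a conformal invariant of the manifold and its value on the sphere. When the metric is conformally flat near a point, this inequality is governed by the constant term of the Green function of the conformal Laplacian, whose sign is given by the positive mass theorem. Escobar \cite{Esc} carried this method over to manifolds with boundary, with the hemisphere as the model.

On a closed spin manifold, one may consider instead the infimum of the first Dirac eigenvalue over the conformal metrics of volume one. It controls the Yamabe invariant through Hijazi's inequality \cite{Hij}, and it never exceeds its value on the sphere \cite{AGHM}. Ammann, Humbert and Morel \cite{AHM} obtained the strict inequality from the constant term of the Green function of the Dirac operator. For manifolds with boundary, Raulot \cite{R09} introduced the corresponding invariant $\lmin$ under the chiral bag boundary condition. The main theorem of \cite{R} states that
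\begin{equation}\label{strict}
\lmin<\lambda_{\min}(\hs,\partial\hs)=\frac n2\Big(\frac{\omega_n}{2}\Big)^{1/n}
\end{equation}
when this constant term, called the chiral mass operator, is not zero. Here $\omega_n$ is the volume of the unit $n$-sphere.

The proofs in \cite{AHM} and \cite{R} follow the same plan. The invariant is first written as the infimum of an $L^{2n/(n+1)}$ functional. A test spinor is then defined separately on three regions, with a concentration scale $\ep$ and a gluing radius $\ep^{1/(n+1)}$, and the functional is estimated on each region. Separate results on the symmetry of the Green function and on the spectrum of the mass operator provide an eigenspinor of the right sign.

In Section~\ref{chi} we prove \eqref{strict} without these steps. The pole $-x\cdot\psi_0/r^n$ of the Green function is the member $t=0$ of the family
\[
U_t=\frac{t\psi_0-x\cdot\psi_0}{(t^2+r^2)^{n/2}},\qquad t\in\R,
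\]
whose other members are conformal images of Killing spinors. We replace $U_0$ by $U_t$ and leave the regular part untouched. Away from the pole the result is smooth in $t$ and harmonic for $t=0$, so the error terms need no computation. Near the pole everything is explicit, except for one limit given by dominated convergence. The same expansion shows that the relevant mass term is real, and its sign is dealt with by choosing the sign of $t$.

Several ingredients are borrowed. The spinors $U_t$ appear, up to normalization, in \cite{AHM}, and the construction of the Green function is that of \cite{AH,AHM,R}. The eigenvalue estimate \eqref{ray} is the elementary $L^2$ case of Ammann's variational principle \cite{Am}. Test functions made of a cut-off bubble plus the regular part of a Green function are a known variant of Schoen's construction in scalar problems; see for instance \cite{GR}. Our contribution is to combine them so that the gluing, the $L^p$ estimates and the preliminary study of the mass operator all disappear.

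Section~\ref{mit} treats the second application in \cite{R}, a spin version of Escobar's positive mass theorem. It is independent of the proof of \eqref{strict}, and the simplification is more modest. As in \cite{AH,R}, the Green function of the Dirac operator provides Witten's spinor \cite{Wit}. We then replace the computation of a boundary integral by the maximum principle. That the length of Witten's spinor obeys a maximum principle is well known; see for instance \cite{BF}.

\medskip
\noindent{\bf Convention.} Throughout, $(M^n,g)$ is a compact connected Riemannian spin manifold with non-empty smooth boundary, $\nu$ is the inner unit normal and $q\in\partial M$. A metric is \emph{flat at $q$} if a neighbourhood of $q$ is isometric to a neighbourhood of $0$ in the Euclidean half-space $(\R^n_+,\xi)$. The class $[g]$ is \emph{flat at $q$} if it contains such a metric. This is the hypothesis of a ``locally conformally flat with umbilic boundary neighbourhood'' in \cite{R}.

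\section{The Green function under the chiral bag boundary condition}\label{chi}

\subsection{Definitions and first properties}\label{def}

Let $D=D_g$ be the Dirac operator on the complex spinor bundle $\Sigma M$. Clifford multiplication by a vector $X$ is skew-Hermitian and satisfies $X\cdot X\cdot=-|X|^2$. For $\bar g=u^2g$, the two spinor bundles are identified by a fibrewise isometry under which (see \cite{Hij})
\begin{equation}\label{conf}
D_{\bar g}\big(u^{-\frac{n-1}2}\varphi\big)=u^{-\frac{n+1}2}D_g\varphi .
\end{equation}
This identification preserves the boundary conditions considered in this paper.

In this section we assume given a chirality operator $\Gamma$, that is, a parallel unitary involution of $\Sigma M$ which anticommutes with Clifford multiplication by vectors. (In odd dimensions one takes for $\Sigma M$ two copies of the spinor bundle; this changes nothing below.) Along $\partial M$, the unitary involution $\nu\cdot\Gamma$ commutes with multiplication by vectors tangent to $\partial M$ and anticommutes with multiplication by $\nu$. Let $\cH^\pm$ be the space of $H^1$ spinors with $\nu\cdot\Gamma\varphi=\mp\varphi$ along $\partial M$. We use the following standard facts \cite{HMR,BB}: on $\cH^\pm$ the operator $D$ is self-adjoint with compact resolvent, and $\varphi\in\cH^\pm$ is smooth up to the boundary whenever $D\varphi$ is.

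Since $\Gamma$ exchanges $\cH^+$ and $\cH^-$ and anticommutes with $D$, the two spectra are opposite. Replacing $\Gamma$ by $-\Gamma$ also exchanges the two conditions. It is therefore enough to consider $\cH^-$, that is, the condition
\begin{equation}\label{bc}
\nu\cdot\Gamma\varphi=\varphi\quad\text{along }\partial M .
\end{equation}

Suppose that $g$ is flat at $q$. Let $x$ be Euclidean coordinates centred at $q$ and put $r=|x|$. Fix a closed half-ball $B=\{r\le\delta\}$ in this chart, and a smooth function $\eta$ supported in the chart and equal to $1$ on $B$. We trivialize $\Sigma M$ over the chart by parallel spinors, so that $\Gamma$ and $\nu\cdot$ are constant. Put
\[
V=\{\psi\in\Sigma_qM:\ \nu\cdot\Gamma\psi=\psi\}.
\]
For $\psi_0\in\Sigma_qM$ and $t\in\R$, the spinor
\[
U_t(x)=(t^2+r^2)^{-n/2}(t\psi_0-x\cdot\psi_0)
\]
is a smooth function of $(t,x)\ne(0,0)$.

\begin{lemma}\label{bubble}
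We have
\begin{equation}\label{U}
|U_t|^2=(t^2+r^2)^{1-n}|\psi_0|^2,\qquad DU_t=\frac{nt}{t^2+r^2}\,U_t .
\end{equation}
If $\psi_0\in V$, then $U_t$ satisfies \eqref{bc}, and for every continuous spinor $h$ on $B$ with $h(q)\in V$,
\begin{equation}\label{delta}
\lim_{t\to0,\ t\neq0}\int_B\la DU_t,h\ra\,dx=\frac{\omega_{n-1}}2\la\psi_0,h(q)\ra .
\end{equation}
\end{lemma}

\begin{proof}
The first identity holds because $\operatorname{Re}\la x\cdot\psi_0,\psi_0\ra=0$. With $s=t^2+r^2$, the relations $D(x\cdot\psi_0)=-n\psi_0$ and $x\cdot x\cdot=-r^2$ give
\[
DU_t=ns^{-\frac n2-1}\big(-t\,x\cdot\psi_0-r^2\psi_0+s\psi_0\big)=\frac{nt}{s}\,U_t .
\]
Let $\psi_0\in V$. At a boundary point $x$ is tangent to $\partial M$, so $x\cdot\psi_0\in V$ and \eqref{bc} follows. Finally, the substitution $x=|t|y$ turns the integral in \eqref{delta} into
\[
n\int_{|t|^{-1}B}\frac{\la\psi_0\mp y\cdot\psi_0,\,h(|t|y)\ra}{(1+|y|^2)^{\frac n2+1}}\,dy,\qquad \pm=\operatorname{sign}t .
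\]
The integrand is bounded by $C(1+|y|^2)^{-(n+1)/2}$, so in the limit we may replace $h(|t|y)$ by $h(q)$ and the domain by $\R^n_+$. The term $y\cdot\psi_0$ then contributes nothing: the tangential part of $y$ integrates to zero by parity, and $\nu\cdot\psi_0$ is orthogonal to $V$. The remaining factor is
\[
n\int_{\R^n_+}\frac{dy}{(1+|y|^2)^{\frac n2+1}}=\frac{\omega_{n-1}}2\Big[\frac{\rho^n}{(1+\rho^2)^{n/2}}\Big]_{\rho=0}^{\infty}=\frac{\omega_{n-1}}2 .\qedhere
\]
\end{proof}

\begin{definition}
A \emph{Green spinor} associated with $\psi_0\in V$ is a smooth harmonic spinor $G$ on $M\setminus\{q\}$, satisfying \eqref{bc}, such that $\beta=G-\eta U_0$ extends smoothly to $M$. We call $\beta$ its \emph{regular part}.
\end{definition}

By Lemma~\ref{bubble} and continuity, $\beta$ satisfies \eqref{bc} on all of $\partial M$, and in particular $\beta(q)\in V$. Moreover $D\beta=0$ on $B$, since $DU_0=0$.

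\begin{proposition}\label{green}
If $D$ is invertible on $\cH^-$, each $\psi_0\in V$ has a unique Green spinor, which depends linearly on $\psi_0$.
\end{proposition}

\begin{proof}
The spinor $\eta U_0+\beta$ is harmonic on $M\setminus\{q\}$ if and only if $D\beta=-\nabla\eta\cdot U_0$. The right-hand side vanishes near $q$ and is smooth on $M$. Hence there is exactly one solution in $\cH^-$, and it is smooth.
\end{proof}

The chiral Green function of \cite{R} is $\frac2{\omega_{n-1}}G$. Its constant term defines the following operator.

\begin{definition}
If $D$ is invertible on $\cH^-$, the \emph{chiral mass operator} at $q$ is the complex linear map
\[
\mathrm m^-(q):V\to V,\qquad \mathrm m^-(q)\psi_0=\tfrac2{\omega_{n-1}}\beta(q).
\]
The operator $\mathrm m^+(q)$ is defined in the same way with $-\Gamma$ in place of $\Gamma$.
\end{definition}

\subsection{Application: the chiral bag invariant}

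Let $\lambda_1(g)$ be a non-zero eigenvalue of least absolute value of $D_g$ on $\cH^-$. The chiral bag invariant is
\[
\lmin=\inf_{\bar g\in[g]}|\lambda_1(\bar g)|\Vol(M,\bar g)^{1/n}.
\]
It is unchanged if $\cH^+$ is used instead. Its value on the hemisphere is the one in \eqref{strict}; see \cite{R09}. We can now state the main theorem.

\begin{theorem}[{\cite[Theorem 7]{R}}]\label{main}
Let $n\ge2$ and let $[g]$ be flat at a point $q\in\partial M$. Assume that $D$ is invertible on $\cH^-$ (equivalently, on $\cH^+$), and that $\mathrm m^-(q)$ or $\mathrm m^+(q)$, computed in a conformal metric flat at $q$, is not zero. Then
\[
\lmin<\frac n2\Big(\frac{\omega_n}2\Big)^{1/n}.
\]
\end{theorem}

We deduce it from the next statement, in which $D$ may have a kernel.

\begin{theorem}\label{general}
Let $n\ge2$ and let $g$ be flat at $q$. Suppose that some $\psi_0\in V$ has a Green spinor whose regular part satisfies $\kappa:=\la\psi_0,\beta(q)\ra\ne0$. Then $\lmin<\frac n2(\omega_n/2)^{1/n}$.
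\end{theorem}

\begin{proof}
We may assume $|\psi_0|=1$. Fix a smooth function $\varrho\geq0$ on $M$ which equals $r^2$ on $B$ and vanishes only at $q$. For $t=\pm\ep$ with $\ep>0$, put
\[
u=\frac{2\ep}{\ep^2+\varrho},\qquad g_\ep=u^2g,\qquad \varphi_t=\eta U_t+\beta .
\]
The spinor $\varphi_t$ is smooth on $M$ and satisfies \eqref{bc}. Set
\[
Q=\int_M\la D\varphi_t,\varphi_t\ra\,dv_g,\qquad N=\int_Mu^{-1}|D\varphi_t|^2\,dv_g .
\]
Let $a_k$ be the coefficients of $u^{-(n-1)/2}\varphi_t$ in an orthonormal eigenbasis of $D_{g_\ep}$, with eigenvalues $\lambda_k$. By \eqref{conf}, $Q=\sum\lambda_k|a_k|^2$ and $N=\sum\lambda_k^2|a_k|^2$. Hence $Q$ is real and
\begin{equation}\label{ray}
|\lambda_1(g_\ep)|\,|Q|\le N .
\end{equation}

On the closure of $M\setminus B$, the spinor $\varphi_t$ is smooth in $(t,x)$, including at $t=0$, where it is the harmonic spinor $G$. So there $\varphi_t=O(1)$ and $D\varphi_t=O(\ep)$, while $u$ is comparable to $\ep$. This region contributes $O(\ep)$ to $Q$ and to $N$, and $O(\ep^n)$ to the volume of $g_\ep$.

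On $B$ we have $\varphi_t=U_t+\beta$ and $D\beta=0$, so \eqref{U} gives
\[
D\varphi_t=DU_t=\pm\frac n2\,uU_t,\qquad u|U_t|^2=(2\ep)^{1-n}u^n .
\]
Now $4\ep^2(\ep^2+r^2)^{-2}\xi$ is the metric of the unit hemisphere in stereographic coordinates. Thus $\int_Bu^n\,dx$ is less than $\omega_n/2$ and tends to $\omega_n/2$ as $\ep\to0$. It follows that
\[
E:=\int_Bu|U_t|^2\,dx\ \sim\ 2^{-n}\omega_n\,\ep^{1-n}.
\]

Adding the two regions, and applying \eqref{delta} with $h=\beta$, we obtain
\[
\begin{gathered}
N=\frac{n^2}4E+o(1),\qquad Q=\pm\frac n2E+\frac{\omega_{n-1}}2\,\kappa+o(1),\\
\Vol(M,g_\ep)\le\frac{\omega_n}2+O(\ep^n).
\end{gathered}
\]
Since $Q$ and $E$ are real, so is $\kappa$. Give $t$ the sign of $\kappa$. Then $|Q|=\frac n2E+\frac{\omega_{n-1}}2|\kappa|+o(1)$, and \eqref{ray} yields
\[
|\lambda_1(g_\ep)|\Vol(M,g_\ep)^{1/n}\le\frac n2\Big(\frac{\omega_n}2\Big)^{1/n}\Big(1-\frac{2^n\omega_{n-1}}{n\,\omega_n}\,|\kappa|\,\ep^{n-1}+o(\ep^{n-1})\Big).
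\]
The last factor is less than $1$ for small $\ep$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{conf}, the invertibility of $D$ depends only on $[g]$, as does $\lmin$. So we may assume that $g$ is flat at $q$ and, changing the sign of $\Gamma$ if necessary, that $\mathrm m^-(q)\ne0$. By polarization, a non-zero endomorphism of a complex Hermitian space has a non-zero quadratic form. Hence $\la\psi_0,\mathrm m^-(q)\psi_0\ra\ne0$ for some $\psi_0\in V$, and Theorem~\ref{general} applies to its Green spinor.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{general} contains \cite[Theorem 8]{R}, where the spinor is $-G$. The sign condition imposed there is weakened to $\kappa\neq0$, and the orthogonality condition is dropped.
\item The proof shows that $\kappa$ is always real. So the mass operator is self-adjoint, a fact which is here a consequence and not an ingredient.
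\item The argument applies to closed manifolds, with balls in place of half-balls. When $Q\ne0$, inequality \eqref{ray} holds for the first eigenvalue having the sign of $Q$, which for small $\ep$ is the sign of $\kappa$. This also reproves the strict inequalities of \cite{AHM}.
\end{enumerate}
\end{remark}

Let $\mu(M,\partial M)$ be the Yamabe invariant of \cite{Esc}, normalized so that $\mu(\hs,\partial\hs)=n(n-1)(\omega_n/2)^{2/n}$. The application to the Yamabe problem follows exactly as in \cite{R}.

\begin{corollary}
Let $n\ge3$, $\mu(M,\partial M)>0$, and let $[g]$ be flat at $q$ with non-zero chiral mass operator. Then $[g]$ contains a metric of constant positive scalar curvature with minimal boundary.
\end{corollary}

\begin{proof}
By the Hijazi inequality of \cite{R06}, every eigenvalue $\lambda$ of $D_{\bar g}$ on $\cH^\pm$, for $\bar g\in[g]$, satisfies $\lambda^2\Vol(M,\bar g)^{2/n}\ge\frac n{4(n-1)}\mu(M,\partial M)$. So $D$ is invertible, and Theorem~\ref{main} gives $\mu(M,\partial M)<\mu(\hs,\partial\hs)$. Under this inequality the required metric exists by \cite{Esc}.
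\end{proof}

\section{The Green function under the MIT bag boundary condition}\label{mit}

\subsection{Definitions and first properties}

No chirality operator is needed from now on. For $\tau=\pm1$, the MIT bag condition is
\begin{equation}\label{mitbc}
i\nu\cdot\varphi=\tau\varphi\quad\text{along }\partial M .
\end{equation}
It is elliptic, and its adjoint is the same condition with $-\tau$; see \cite{HMR,BB}. By Green's formula, a harmonic spinor on $M$ satisfying \eqref{mitbc} vanishes on $\partial M$, hence everywhere by unique continuation. Thus $D$ is invertible under either condition. We keep the notation $B$, $\eta$, $U_0$ of Section~\ref{def}.

\begin{proposition}\label{mitgreen}
Let $g$ be flat at $q$ and let $\psi_0\in\Sigma_qM$ satisfy $i\nu\cdot\psi_0=-\tau\psi_0$. There is a smooth harmonic spinor $G$ on $M\setminus\{q\}$ satisfying \eqref{mitbc}, with $G=U_0+O(1)$ near $q$.
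\end{proposition}

\begin{proof}
Since $\nu\cdot$ anticommutes with tangent vectors of $\partial M$, the spinor $U_0$ satisfies \eqref{mitbc}. Take $G=\eta U_0+\beta$, where $\beta$ solves $D\beta=-\nabla\eta\cdot U_0$ under \eqref{mitbc}.
\end{proof}

\begin{lemma}\label{neumann}
On a spin manifold with minimal boundary, a harmonic spinor $\Phi$ satisfying \eqref{mitbc} has $\partial_\nu|\Phi|^2=0$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_{n-1}$ be a local orthonormal frame of the boundary, and put $\Theta=\sum_je_j\cdot\nabla_{e_j}\Phi$. Differentiating \eqref{mitbc} gives
\begin{equation}\label{diff}
i(\nabla_{e_j}\nu)\cdot\Phi+i\nu\cdot\nabla_{e_j}\Phi=\tau\nabla_{e_j}\Phi .
\end{equation}
Multiply by $e_j$ and sum over $j$. The first term drops out because $\nabla\nu$ is symmetric and trace-free, and we get $i\nu\cdot\Theta=-\tau\Theta$. As $D\Phi=0$, we have $\nabla_\nu\Phi=\nu\cdot\Theta$. So $\nabla_\nu\Phi$ and $\Phi$ lie in opposite eigenspaces of $i\nu\cdot$, and they are orthogonal.
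\end{proof}

\subsection{Application: the positive mass theorem}

Let $n\ge3$ and $\mu(M,\partial M)>0$, let $g$ be flat at $q$, and put $M^*=M\setminus\{q\}$. We recall the definition of the mass \cite{Esc}. There is a unique smooth positive function $\cG$ on $M^*$ such that $\bar g=\cG^{4/(n-2)}g$ is scalar-flat with minimal boundary and $\cG-r^{2-n}$ extends smoothly across $q$. It is a multiple of the Green function of the conformal Laplacian. The \emph{mass} $A$ is defined by
\[
\cG=r^{2-n}+a+O(r),\qquad a=(n-2)\,\omega_{n-1}A .
\]

\begin{theorem}[{\cite[Theorem 12]{R}}]\label{pmt}
Let $n\ge3$, $\mu(M,\partial M)>0$, and let $[g]$ be flat at $q\in\partial M$. Then the mass, computed in a conformal metric flat at $q$, satisfies $A\ge0$. It vanishes if and only if $M$ is conformally diffeomorphic to $\hs$.
\end{theorem}

\begin{proof}
We write $\Delta=-\operatorname{div}\nabla$ and use the following form of the strong maximum principle and Hopf's lemma: on a connected manifold with boundary, a smooth function with $\Delta w\ge0$ and $\partial_\nu w=0$ is constant if it attains its minimum.

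Assume that $g$ is flat at $q$. Take $G$ from Proposition~\ref{mitgreen} with $|\psi_0|=1$, and put
\[
\Phi=\cG^{-\frac{n-1}{n-2}}G,\qquad w=1-|\Phi|^2 .
\]
By \eqref{conf}, $\Phi$ is harmonic on $(M^*,\bar g)$, and it satisfies \eqref{mitbc}. The Schr\"odinger--Lichnerowicz formula and Lemma~\ref{neumann} give
\[
\Delta_{\bar g}w=2|\bar\nabla\Phi|^2\ge0,\qquad\partial_\nu w=0 .
\]
Near $q$ we have $|G|^2=r^{2-2n}(1+O(r^{n-1}))$, so that
\begin{equation}\label{w}
w=\frac{2(n-1)}{n-2}\,a\,r^{n-2}+O(r^{n-1}).
\end{equation}
In particular $w\to0$ at $q$. If $w\le0$ somewhere, then $w$ attains its minimum on $M^*$, so it is constant. Hence either $w\equiv0$ or $w>0$.

If $w\equiv0$, then $a=0$ and $\Phi$ is parallel. Suppose that $w>0$. On $\{0<r<\delta\}$ the metric $g=(\cG^{-1})^{4/(n-2)}\bar g$ is flat with flat boundary. So there $\cG^{-1}$ is $\bar g$-harmonic with vanishing normal derivative. Choose $c>0$ with $w>c\,\cG^{-1}$ on $\{r=\delta\}$. The function $w-c\,\cG^{-1}$ tends to $0$ at $q$, so by the maximum principle it is non-negative on $\{0<r<\delta\}$. By \eqref{w}, $\frac{2(n-1)}{n-2}a\ge c>0$. We have shown that $A\ge0$, and that $\Phi$ is parallel if $A=0$.

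Assume now that $A=0$. Let $\psi_0$ run through an orthonormal basis of $\Sigma_qM$ consisting of eigenvectors of $i\nu\cdot$, so that both values of $\tau$ are used. The resulting spinors $\Phi=-\frac xr\cdot\psi_0+o(1)$ are parallel, so they form an orthonormal frame of the spinor bundle. Hence $\bar g$ is flat, and \eqref{diff} shows that the boundary is totally geodesic. The double $\widehat M$ of $(M^*,\bar g)$ is therefore a smooth connected flat manifold. It is complete because $\bar g\sim r^{-4}g$ near $q$, so it is covered by $\R^n$.

The double of $B\setminus\{q\}$ is a closed non-compact subset of $\widehat M$ with compact frontier, and it is simply connected since $n\ge3$. Each component of its preimage in $\R^n$ projects homeomorphically onto it. Such a component is closed and unbounded with compact frontier, so it contains the exterior of a ball. There is thus only one component, and $\widehat M=\R^n$. The reflection of the double is an isometry whose fixed set is a hypersurface, hence a hyperplane. Therefore $(M^*,\bar g)$ is isometric to $\R^n_+$, and so is conformal to $\hs$ minus a boundary point. By Liouville's theorem this conformal map is a M\"obius transformation in the chart $B$. It thus extends across $q$ to a conformal diffeomorphism $M\to\hs$.

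Conversely, suppose that $M$ is conformal to $\hs$. Stereographic projection from $q$ gives a conformal diffeomorphism $P:M^*\to\R^n_+$. By Liouville's theorem, $P$ is given on $B\setminus\{q\}$ by $x\mapsto x/r^2$ followed by a similarity. After scaling, $P^*\xi=f^{4/(n-2)}g$ with $f=r^{2-n}$ on $B\setminus\{q\}$. By uniqueness $\cG=f$, and so $A=0$.
\end{proof}

\end{document}
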